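\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Sharp Edge Asymptotics for Monotone Jacobi Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately the WKB exponent $g$ describes the weight $w$ of a
Jacobi matrix near $x=2$ when $2-a_{n-1}-a_n-b_n$ decreases to zero. For
arbitrary monotone sequences we prove optimal upper and lower bounds on
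$we^{2g}$. For convex sequences we find the order of $\log(we^{2g})$, and under
one integral condition we find the limit of $we^{2g}$. For example, if
$a_n\equiv1$ and $b_n=-An^{-\beta}$ with $A>0$, a finite nonzero limit exists
exactly when $\beta<2$. Within the monotone class, power asymptotics of $\log w$
and of the parameters are equivalent.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

When Jacobi parameters approach their free values slowly and from below, the
Szeg\H{o} condition fails because of tunneling. For $x$ slightly less than $2$,
the orthonormal polynomials grow over a long range of $n$ before they begin to
oscillate, and the weight at $x$ is correspondingly small. We ask how precisely
the WKB rate of this growth determines the weight.

Let $\mu$ be a probability measure whose orthonormal polynomials obey
\begin{equation}\label{rec}
xp_n=a_{n+1}p_{n+1}+b_{n+1}p_n+a_np_{n-1},\qquad p_{-1}=0,\quad p_0=1.
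\end{equation}
We put $a_0=1$ and assume throughout that
\begin{equation}\label{BV}
a_n\to1,\qquad b_n\to0,\qquad
\sum_n\bigl(\abs{a_{n+1}-a_n}+\abs{b_{n+1}-b_n}\bigr)<\infty.
\end{equation}
We pass from the polynomials to the weight by the following known result
\cite{MN,MNT,DN}.

\begin{theorem}\label{T1.1}
Under \eqref{BV}, $d\mu=w(x)\,dx$ on $(-2,2)$ with $w$ continuous and positive.
For each $x\in(-2,2)$, the sequence $p_n(x)$ is bounded and
\begin{equation}\label{turan}
\lim_{n\to\infty}\bigl(p_n^2-xp_np_{n-1}+p_{n-1}^2\bigr)
=\frac{\sqrt{4-x^2}}{2\pi w(x)}.
\end{equation}
\end{theorem}

Write $\delta=2-x$ and $w(x)=e^{-2Q(\delta)}$. The potential seen at the edge
$x=2$ is
\begin{equation}\label{vn}
v_n=2-a_{n-1}-a_n-b_n.
\end{equation}
Set $\gamma_n(\delta)=0$ if $v_n\le\delta$. Otherwise define $\gamma_n>0$ by the
first formula below. The second defines the WKB exponent:
\begin{equation}\label{gam}
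\sinh^2\gamma_n=\frac{(x-b_n)^2-(a_{n-1}+a_n)^2}{4a_{n-1}a_n},
\qquad g(\delta)=\sum_{n\ge1}\gamma_n(\delta).
\end{equation}
For $a_n\equiv1$ this says $x-b_n=2\cosh\gamma_n$. The turning point is
$N=N(\delta)=\max\{n:v_n\ge\delta\}$.

The main theorem of Kreimer, Last, and Simon \cite{KLS} says that if
$a_n\equiv1$ and $b_n\le b_{n+1}<0$, then
\begin{equation}\label{KLS}
e^{\abs{Q-g}}\le CN(b_{N+2}-b_{N+1})^{-1}\delta^{1/2},
\end{equation}
and that $c(x+2)\le w(x)\le C(x+2)^{-1}$ near $-2$. They also treat
$b_n\equiv0$. Lukic \cite{Luk} extended \eqref{KLS} to eventually nondecreasing
$a_n$ and $b_n$, adding $a_{N+2}-a_{N+1}$ to the increment and assuming that
$p_n(2)$ is not a subordinate solution. For power-like parameters these results
give $Q$ up to $O(\log\delta)$. They give nothing when the increment vanishes.
Yafaev \cite{Y82} found the low energy asymptotics for Schr\"odinger operators
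with potentials behaving like a power, and he discusses the Jacobi analog for
power-like $b_n$ in \cite[Section~9]{Y22}.

We replace the increment in \eqref{KLS} by the widths of the turning region on
the two sides of $N$:
\begin{equation}\label{Lpm}
\begin{aligned}
L_-&=\min\{j\ge1:v_{N-j}\ge\delta+j^{-2}\},\\
L_+&=\min\{j\ge1:v_{N+j}\le\delta-j^{-2}\},\qquad L=L_-+L_+.
\end{aligned}
\end{equation}
Our main result, Theorem~\ref{T2.1}, is that
\begin{equation}\label{main}
\frac{c}{\delta^{1/2}L^2}\le w\,e^{2g}\le C\,\frac{\delta^{1/2}L_-L_+^2}{L^2}
\end{equation}
whenever $v_n$ is eventually positive and nonincreasing and $p_n(2)$ is
unbounded. Neither $a_n$ nor $b_n$ need be monotone. Both bounds are optimal:
neither can be improved by a factor tending to infinity, however slowly
(Proposition~\ref{P6.1}). At the other edge, the exponents $\pm1$ of \cite{KLS}
become $\pm\frac12$, which is also optimal.

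In particular, $Q=g+O(1)$, and even $Q\sim g$, are false for general monotone
sequences. For convex $v_n$ we determine the order of $Q-g$ and so obtain a
necessary and sufficient condition for $Q=g+O(1)$. If $v_n$ is modeled on a
decreasing function $V$ with $\int^\infty\abs{V''}^{5/2}\abs{V'}^{-3}<\infty$,
we prove
\begin{equation}\label{exact}
w=\frac{1+o(1)}{2\pi K}\,e^{-2g}
\end{equation}
and identify $K$. This covers the power sums of \cite{Luk} with leading exponent
$\beta<2$. Under this condition we also settle the subordinate case, where an
extra factor $\delta^{-2}$ appears.

The exponent in \cite{KLS,Luk} is $\tilde g=\sum\tilde\gamma_n$, where
$x-b_n=2a_n\cosh\tilde\gamma_n$, and $\tilde\gamma_n=0$ if $x-b_n\le2a_n$. If
$a_n$ and $b_n$ are eventually nondecreasing, \eqref{gam} gives
$\tilde\gamma_n\le\gamma_n\le\tilde\gamma_{n-1}$ for large $n$. By telescoping,
$g-\tilde g$ has a finite limit as $\delta\downarrow0$, so our estimates apply
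to $\tilde g$ as well.

The proofs rewrite \eqref{rec}, exactly, as a Schr\"odinger equation with
summable jumps. We then use several older ideas. The monotone quantities
$u'\pm\sqrt q\,u$ for $u''=qu$ occur in \cite[Section~4]{KLS}. The monotone
quantity $uu'\exp(-2\int\sqrt q)$ is close in spirit to the entropy of Bessonov
and Denisov \cite{BD}. The energy argument beyond the turning point is that of
Sonin and P\'olya \cite[Section~7.31]{Sz}, and matching through Airy functions
is classical \cite{Olv}.

Section~\ref{s2} treats monotone $v_n$, Section~\ref{s3} convex $v_n$, and
Section~\ref{s4} proves \eqref{exact}. Section~\ref{s5} goes back from $Q$ to
the parameters. Section~\ref{s6} has examples, including those that show
optimality. All estimates are for small $\delta$. The positive constants $c,C$
may depend on the Jacobi parameters but not on $\delta$, and $f\asymp h$ means
$ch\le f\le Ch$.

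\section{Monotone $v_n$}\label{s2}

This section contains the two bounds that need only monotonicity.

\begin{theorem}\label{T2.1}
Suppose that $v_n\ge v_{n+1}>0$ for large $n$ and that $p_n(2)$ is unbounded.
Then \eqref{main} holds. Moreover,
\begin{equation}\label{apriori}
Q(\delta)\ge g(2\delta)-C.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2.2}
If $v_n\le v_{n+1}\le0$ for large $n$, then
$c\delta^{1/2}\le w(x)\le C\delta^{-1/2}$.
\end{theorem}

\begin{remark}
For fixed large $m$ and small $\delta$, the choice $j=N-m$ is admissible in the
definition of $L_-$, so $L_-\le N-m$. Also $L_+>\delta^{-1/2}$, and
\begin{equation}\label{Lbound}
L=O\bigl(N(\delta/2)+\delta^{-1/2}\bigr).
\end{equation}
By \eqref{main}, $e^{\abs{Q-g}}\le C\delta^{1/4}L$. In the setting of
\eqref{KLS}, put $d=b_{N+2}-b_{N+1}<\delta$. Then $L_+\le d^{-1/2}+2$, so our
bound is at most $C\delta^{1/4}(N+d^{-1/2})$, while the right side of
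\eqref{KLS} is at least $CNd^{-1/2}$.

If $v_n\ge0$ for all $n$, then $p_n(2)$ is automatically unbounded, by
\eqref{SL} below. In the setting of \cite{Luk}, unboundedness is the same as
nonsubordinacy \cite[Proposition~2.1]{Luk}.

Theorem~\ref{T2.2} applies to the edge $-2$ in \cite{KLS} after the reflection
$x\to-x$, $b_n\to-b_n$. Its exponents are attained when $a_n\equiv1$ and
$b_n=0$ for $n\ge2$, by $b_1=0$ and $b_1=1$, respectively.
\end{remark}

Put $q_n=v_n-\delta$. Then \eqref{rec} reads
\begin{equation}\label{SL}
a_n(p_n-p_{n-1})-a_{n-1}(p_{n-1}-p_{n-2})=q_np_{n-1}.
\end{equation}
For a pair $Y=(U,P)$ and $k>0$, write $I_k=kU^2+k^{-1}P^2$.

\begin{proposition}\label{P2.3}
There are $m_0$, $\delta_0>0$, and a summable sequence $e_n\ge0$ with the
following property. For $0\le\delta\le\delta_0$ there is a left continuous,
nowhere zero $Y=(U,P)$ on $[m_0,\infty)$ such that:

{\rm(i)} On $(n-1,n)$,
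\begin{equation}\label{sys}
U'=\alpha P,\qquad P'=\alpha qU,
\end{equation}
where $q=q_n\in[-1,1]$, $\alpha=\alpha_n$, and
$\alpha_n\sqrt{(q_n)_+}=\gamma_n$.

{\rm(ii)} $Y(n+)=(e^{\epsilon_n}U(n),e^{-\epsilon_n}P(n))$, with
$\abs{\epsilon_n}+\abs{\alpha_{n+1}-\alpha_n}\le e_n$.

{\rm(iii)} $U(n)=(p_n+p_{n-1})/(2\rho_n)$ and $P(n)=\rho_na_n(p_n-p_{n-1})$.
The numbers $\alpha_n,\rho_n\in[\frac12,2]$ are continuous in $\delta$ and tend
to $1$ as $(n,\delta)\to(\infty,0)$.

{\rm(iv)} If $\delta>0$, then $I_{\sqrt\delta}(n)\to1/(\pi w(x))$.

Parts {\rm(i)--(iii)} hold for any nonzero real solution of \eqref{SL} in place
of $p_n$.
\end{proposition}

\begin{proof}
Let $X_n=(\frac12(p_n+p_{n-1}),\,a_n(p_n-p_{n-1}))$. By \eqref{SL},
$X_n=M_nX_{n-1}$, where
\[
M_n=\begin{pmatrix}1+\frac{q_n}{2a_n}&\xi_n\\[2pt]
q_n&1+\frac{q_n}{2a_{n-1}}\end{pmatrix},\qquad
\xi_n=\frac{2a_{n-1}+2a_n+q_n}{4a_{n-1}a_n},\qquad \det M_n=1.
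\]
For $(a_{n-1},a_n,q_n)$ near $(1,1,0)$, define $\alpha_n,\rho_n,\tilde\rho_n$
near $1$ by
\[
\frac{\sinh(\alpha_n\sqrt{q_n})}{\sqrt{q_n}}=\sqrt{\xi_n},\qquad
\frac{\rho_n}{\tilde\rho_n}=\sqrt{\xi_n},\qquad
(\rho_n\tilde\rho_n)^2=\frac{1+q_n/(2a_n)}{1+q_n/(2a_{n-1})}.
\]
These are analytic functions of $(a_{n-1},a_n,q_n)$, equal to $1$ at $(1,1,0)$.
Since $q_n\xi_n$ is the fraction in \eqref{gam}, we have
$\alpha_n\sqrt{(q_n)_+}=\gamma_n$. With $\Delta(\rho)=\diag(\rho,\rho^{-1})$,
comparison of entries gives
\[
M_n=\Delta(\rho_n)\,
\exp\left[\alpha_n\begin{pmatrix}0&1\\q_n&0\end{pmatrix}\right]
\Delta(\tilde\rho_n).
\]
So $Y(n)=\Delta(\rho_n)^{-1}X_n$ extends to a solution of \eqref{sys} with jumps
$e^{\epsilon_n}=\rho_n\tilde\rho_{n+1}$. Since $\rho_n\tilde\rho_n=1$ when
$a_{n-1}=a_n$, part (ii) holds with
\begin{equation}\label{en}
e_n=C\bigl(\abs{a_n-a_{n-1}}+\abs{a_{n+1}-a_n}+\abs{v_{n+1}-v_n}\bigr).
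\end{equation}
Finally, $\rho_n^4\to1-\delta/4$, so
\[
I_{\sqrt\delta}(n)=\frac{2}{\sqrt{4-x^2}}
\bigl(p_n^2-xp_np_{n-1}+p_{n-1}^2\bigr)+o(1),
\]
and (iv) follows from \eqref{turan}.
\end{proof}

\begin{lemma}\label{L2.4}
{\rm(a)} Where $q\ge0$, the condition $U,P>0$ is preserved, and both components
are nondecreasing functions of the initial data and of $q$. Deleting the jumps
changes each component by a factor bounded above and below.

{\rm(b)} For constant $k>0$ and $s<t$,
\[
\Bigl|\log\frac{I_k(t)}{I_k(s)}\Bigr|
\le2\int_s^t\Bigl(k+\frac{\abs q}{k}\Bigr)+2\sum_n e_n.
\]

{\rm(c)} Let $H=P^2+\abs qU^2$, so that $H(n)\to\sqrt\delta/(\pi w)$. If $q$ is
negative and nonincreasing on $[s,t]$, then $H(t)\ge cH(s)$ and
$H(t)/\abs{q(t)}\le CH(s)/\abs{q(s)}$. If $q$ is negative and nondecreasing, the
same holds with $s$ and $t$ interchanged.
\end{lemma}

\begin{proof}
For (a), the system has nonnegative coefficients, and the jump at $n$ multiplies
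each component by a factor in $[e^{-e_n},e^{e_n}]$. For (b), use
$I_k'=2\alpha(k+q/k)UP$ and $2\abs{UP}\le I_k$. For (c), $H$ is constant between
integers. Increasing $\abs q$ with $Y$ fixed increases $H$ and decreases
$H/\abs q$, and the jump of $Y$ changes both by a factor in
$[e^{-2e_n},e^{2e_n}]$.
\end{proof}

Suppose $v_n>0$ for large $n$, and let $x=2$. Note that
\begin{equation}\label{UP}
2U(n)P(n)=a_n(p_n^2-p_{n-1}^2).
\end{equation}
If this is positive for one large $n$, then by (a) it stays positive, $\abs P$
is bounded below, and $p_n(2)$ is unbounded. Otherwise $\abs{p_n(2)}$ is
eventually nonincreasing. Thus, when $p_n(2)$ is unbounded, we can fix any large
$m$ and, after changing the sign of $Y$ if necessary, have
\begin{equation}\label{start}
U(m)\asymp P(m)\asymp1\qquad\text{for small }\delta\ge0.
\end{equation}
We write $G(t)=\sum_{j\le m}\gamma_j+\int_m^t\alpha\sqrt{q_+}$, so that
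$G(\infty)=g$.

\begin{lemma}\label{L2.5}
Under the hypotheses of Theorem~\ref{T2.1}, for $m\le n\le N$,
\begin{equation}\label{forb}
U(n)P(n)\ge ce^{2G(n)},\qquad c\sqrt{q_n}\,U(n)\le P(n)\le Ce^{G(n)}.
\end{equation}
Moreover, $U(N)\asymp L_-P(N)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L2.4}(a), we may delete the jumps and take $U(m)=P(m)=1$. The
first inequality follows from
\[
(UP)'=\alpha(P^2+qU^2)\ge2\alpha\sqrt q\,UP.
\]
Between integers, $(P\pm\sqrt q\,U)'=\pm\alpha\sqrt q\,(P\pm\sqrt q\,U)$. At
integers $q$ decreases, so $P+\sqrt q\,U$ jumps down and $P-\sqrt q\,U$ jumps
up. Hence $\sqrt q\,U\le P\le Ce^G$.

The ratio $y=U/P$ obeys $y'=\alpha(1-qy^2)$. At $N-L_-$ we have $q\ge L_-^{-2}$,
so $y\le L_-$. Since $y'\le2$, we get $y(N)\le3L_-$. On $(N-L_-,N]$, minimality
of $L_-$ and $q\le1$ give $q\le4L_-^{-2}$. There $y'\ge\frac38$ whenever
$y\le L_-/4$, and so $y(N)\ge L_-/4$.
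\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.1}]
Put $R=P(N)^2+L_+^{-2}U(N)^2$ and $n_+=N+L_+-1$. On $(N,n_+]$ we have
$\abs q\le4L_+^{-2}$. Lemma~\ref{L2.4}(b) with $k=1/L_+$ gives
$P(n_+)^2+L_+^{-2}U(n_+)^2\asymp R$. Beyond $n_+$ we have $q\le-L_+^{-2}$, so
Lemma~\ref{L2.4}(c) gives
\begin{equation}\label{Rbd}
cR\le\frac{\sqrt\delta}{w}\le C\delta L_+^2R.
\end{equation}
By Lemma~\ref{L2.5} and $G(N)=g$,
\begin{equation}\label{RP}
R\asymp\frac{L^2}{L_+^2}\,P(N)^2,\qquad
\frac{ce^{2g}}{L_-}\le P(N)^2\le Ce^{2g}.
\end{equation}
Together, these prove \eqref{main}.

For \eqref{apriori}, let $n=N(2\delta)$. Then $q_n\ge\delta$ and
$G(n)\ge g(2\delta)$, so by \eqref{forb},
$R\ge cP(n)^2\ge c\sqrt\delta\,e^{2g(2\delta)}$. Now use \eqref{Rbd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.2}]
Fix a large $m$. Since $Y(m)$ is nonzero and continuous in $\delta$, we have
$H\le C$ and $H/\abs q\ge c$ at $m+$. By Lemma~\ref{L2.4}(c),
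$c\delta\le\sqrt\delta/w\le C$.
\end{proof}

\section{Convex $v_n$}\label{s3}

For convex sequences the size of $Q-g$ can be read off from the increments. Let
$D(s)=v_{N(s)}-v_{N(s)+1}$, fix a small $s_0>0$, and put
\begin{equation}\label{calE}
\mathcal E(\delta)=\int_{L_+^{-2}}^{s_0}
\min\Bigl\{1,\frac{D(\delta+s)}{s^{3/2}}\Bigr\}\,\frac{ds}{s}.
\end{equation}

\begin{theorem}\label{T3.1}
Assume the hypotheses of Theorem~\ref{T2.1}, and suppose that $v_n-v_{n+1}$ is
eventually nonincreasing. Then
\begin{equation}\label{conv}
c\,\mathcal E-C\le Q-g\le C\mathcal E+C.
\end{equation}
In particular, $w\le Ce^{-2g}$, and $w\asymp e^{-2g}$ if and only if
$\mathcal E$ is bounded.
\end{theorem}

We need one tool on each side of the turning point. Both will be used again in
Section~\ref{s4}, and neither requires monotonicity.

\begin{lemma}\label{L3.2}
Let $\kappa>0$ be locally Lipschitz on $[t_2,\infty)$, with
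$\kappa\to\sqrt\delta>0$. Suppose $\kappa'/\kappa^2$ tends to $0$ and has total
variation $\Theta\le\frac12$. Then
\[
\bigl|\log\bigl(\pi w\,I_{\kappa(t_2)}(t_2)\bigr)\bigr|
\le C\Bigl(\Theta+\int_{t_2}^\infty\frac{\abs{q+\kappa^2}}{\kappa}\,dt
+\sum_{n\ge t_2}e_n\Bigr).
\]
\end{lemma}

\begin{proof}
Put $r=q+\kappa^2$, $\theta=\kappa'/(\alpha\kappa^2)$, and
$J=I_\kappa+\theta UP$. Then $\abs\theta\le2\Theta\le1$, so
$\abs{J-I_\kappa}\le\Theta I_\kappa$. By Proposition~\ref{P2.3}(ii), $\theta$
has variation at most $C\Theta$. Apart from the jumps of $Y$, \eqref{sys} gives
\[
dJ=UP\,d\theta+\alpha r\bigl(2\kappa^{-1}UP+\theta U^2\bigr)\,dt.
\]
The jump of $Y$ at $n$ changes $\log J$ by $O(e_n)$. Since
$2\abs{UP}\le I_\kappa$ and $\kappa U^2\le I_\kappa$, the total variation of
$\log J$ obeys the stated bound. Finally, $J(n)\to1/(\pi w)$ by
Proposition~\ref{P2.3}(iv).
\end{proof}

On the other side, suppose $U,P>0$ and $q=k^2+r$ with $k(t)>0$. Define
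\begin{equation}\label{Fz}
F=\frac{(P+kU)^2}{k}\in[I_k,2I_k],\qquad z=\frac{P-kU}{P+kU}\in(-1,1).
\end{equation}
Away from jumps, \eqref{sys} gives
\begin{align}
(\log F)'&=2\alpha k-\frac{k'}{k}\,z+\frac{\alpha r}{k}(1-z),\label{Feq}\\
z'&=-2\alpha kz-\frac{k'}{2k}(1-z^2)+\frac{\alpha r}{2k}(1-z)^2.\label{zeq}
\end{align}

\begin{proof}[Proof of Theorem~\ref{T3.1}]
Let $V$ be piecewise linear with $V(n-1)=v_n$. Take $m$ so large that $V$ is
convex and strictly decreasing on $[m-1,\infty)$ and \eqref{start} holds. Then
$\abs{V'}=D(V)$ a.e., $D$ is nondecreasing, and
\begin{equation}\label{sand}
V(t)-\delta\le q(t)\le V(t-1)-\delta,\qquad
\abs{q-(V-\delta)}\le\abs{V'}.
\end{equation}
Define $t_0$, $\Lambda$, $t_2=t_0+\Lambda$, and $t_1$ by
\[
V(t_0)=\delta,\qquad V(t_2)=\delta-\Lambda^{-2},\qquad
V(t_1)=\delta+\Lambda^{-2}.
\]
Since $N-1\le t_0<N$, we have $\Lambda\le L_+\le\Lambda+2$. Convexity gives
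$t_0-t_1\le\Lambda$ and $\abs{V'(t_2+)}\le\Lambda^{-3}$.

On $[t_2,\infty)$, take $\kappa=(\delta-V)^{1/2}$. Then
$\kappa'/\kappa^2=\abs{V'}/(2\kappa^3)$ decreases to $0$ from a value at most
$\frac12$, and $\int\abs{q+\kappa^2}/\kappa\le2\sqrt\delta$. So
Lemma~\ref{L3.2} applies. On $[t_1,t_2]$, \eqref{sand} gives
$\int\abs q\le C/\Lambda$, so Lemma~\ref{L2.4}(b) applies with $k=1/\Lambda$.
Hence
\begin{equation}\label{wI}
w^{-1}\asymp I_{1/\Lambda}(t_2)\asymp I_{1/\Lambda}(t_1).
\end{equation}

Let $W$ be $V$ or $V(\,\cdot-1)$, and let $t_W$ be $t_1$ or $t_1+1$,
respectively. Put $k=(W-\delta)^{1/2}$. Let $Y_W$ solve \eqref{sys} on $[m,t_W]$
with $k^2$ in place of $q$, no jumps, and initial value $(1,k(m))$. Its
components increase. By \eqref{sand} and Lemma~\ref{L2.4}(a), the two vectors
$Y_W(t_W)$ bound $Y(t_1)$ componentwise from below and from above, up to
constants. By \eqref{wI}, it is enough to prove \eqref{conv} with
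$\frac12\log F(t_W)$ in place of $Q$, where $F$ and $z$ are formed from $Y_W$.

We have $\int_m^{t_W}\alpha k=g+O(1)$. Indeed, the integrals of
$\alpha\sqrt{(W-\delta)_+}$ over $[m,\infty)$ for the two choices of $W$ differ
by $O(1)$, by telescoping. They enclose $\int_m^\infty\alpha\sqrt{q_+}$, and the
part of each beyond $t_W$ is at most $2$.

Use $\sigma=-\log k^2$ as the variable. It runs from a bounded value to
$2\log\Lambda$. With $\eta(\sigma)=e^{3\sigma/2}D(\delta+e^{-\sigma})$,
equations \eqref{Feq} and \eqref{zeq} with $r=0$ give
\begin{equation}\label{zsig}
\log F(t_W)=2g+\frac12\int z\,d\sigma+O(1),\qquad
\frac{dz}{d\sigma}=-\frac{2\alpha z}{\eta}+\frac{1-z^2}{4}.
\end{equation}
Since $z$ starts at $0$, we have $0\le z<1$. Put $\zeta=\min\{1,\eta\}$, so that
$\int\zeta\,d\sigma=\mathcal E+O(1)$. Note that $e^{-3\sigma/2}\eta(\sigma)$ is
nonincreasing.

Fix $\sigma_*$ at distance at least $1$ from the ends of the range. On
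$[\sigma_*-1,\sigma_*]$ we have $\eta\ge e^{-3/2}\zeta(\sigma_*)$, so
$dz/d\sigma\ge\frac14-20z/\zeta(\sigma_*)$. Thus
$z(\sigma_*)\ge c\zeta(\sigma_*)$. On $[\sigma_*,\sigma_*+1]$ we have
$dz/d\sigma\le\frac14-e^{-3/2}z/\eta(\sigma_*)$. Integrating this and using
$0\le z<1$ gives $\int_{\sigma_*}^{\sigma_*+1}z\le C\zeta(\sigma_*)$.
Integration of these two bounds in $\sigma_*$ yields
\[
c\,\mathcal E-C\le\int z\,d\sigma\le C\mathcal E+C,
\]
and \eqref{zsig} completes the proof.
\end{proof}

\section{Regular $v_n$}\label{s4}

Call a sequence \emph{regular} if it has the form $V(n)+O(\abs{V'(n)})$, where,
for large $t$, the function $V$ is $C^2$ and
\begin{equation}\label{reg}
V'<0,\qquad V(t)\to0,\qquad
\int^\infty\frac{\abs{V''}^{5/2}}{\abs{V'}^3}\,dt<\infty.
\end{equation}
A regular sequence need not be monotone.

\begin{theorem}\label{T4.1}
{\rm(a)} If $v_n$ is regular and $p_n(2)$ is unbounded, then
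\begin{equation}\label{Kdef}
K=\lim_{n\to\infty}a_n\bigl(p_n(2)^2-p_{n-1}(2)^2\bigr)
\exp\Bigl(-2\sum_{j=1}^n\gamma_j(0)\Bigr)
\end{equation}
exists in $(0,\infty)$, and $we^{2g}\to1/(2\pi K)$ as $x\uparrow2$.

{\rm(b)} If $v_n$ is regular and $p_n(2)$ is bounded, then $\mu(\{2\})>0$, and
$\delta^2we^{2g}$ has a finite positive limit as $x\uparrow2$.

{\rm(c)} If $-v_n$ is regular, then $w$ has a finite positive limit as
$x\uparrow2$.
\end{theorem}

The exponents in \eqref{reg} come from a change of variable. Define $f$ by
$f(V(t))=\abs{V'(t)}^{2/5}$. Then \eqref{reg} says that
\[
\omega(E)=\Bigl(\int_0^E\abs{f'}^{5/2}\Bigr)^{2/5}
\]
is finite. For $\delta>0$, define $t_0$ by $V(t_0)=\delta$ and put
$\ell=\abs{V'(t_0)}^{-1/3}$. Given large $m$ and $T$, put
\begin{gather*}
\veps=\omega(V(m))+V(m)^{1/2}+T^{-1/2}+\sum_{n\ge m}e_n,\\
S=\{t\ge m:\abs{V(t)-\delta}\ge T\ell^{-2}\}.
\end{gather*}
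We always take $\delta$ small, depending on $T$, and with $2\delta\le V(m)$. For
$\delta=0$, we take $S=[m,\infty)$ and $T=\infty$. In the next two lemmas, the
constants do not depend on $m$ or $T$.

\begin{lemma}\label{L4.2}
{\rm(i)} $\abs{V'}=o(V^{3/2})$ as $t\to\infty$. Thus $t^2V(t)\to\infty$ and
$\ell^{-2}=o(\delta)$.

{\rm(ii)} For fixed $T$, $V'(t)/V'(t_0)\to1$ uniformly for
$\abs{t-t_0}\le2T\ell$, as $\delta\downarrow0$.

{\rm(iii)} On $S$ we have $\abs{V'}\le C\abs{V-\delta}^{3/2}$, and
\[
\int_S\Bigl(\frac{\abs{V'}^2}{\abs{V-\delta}^{5/2}}
+\frac{\abs{V''}}{\abs{V-\delta}^{3/2}}\Bigr)\,dt\le C\veps^2.
\]
\end{lemma}

\begin{proof}
H\"older's inequality gives
\begin{equation}\label{hold}
\abs{f(E)-f(E')}\le\omega(E)(E-E')^{3/5},\qquad 0<E'<E.
\end{equation}
So $f(0+)$ exists, and it is $0$ because $V$ is bounded. This proves (i). Since
$f(\delta)=\ell^{-6/5}$, \eqref{hold} gives $\abs{V'}=(1+o(1))\ell^{-3}$
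wherever $\abs{V-\delta}\le3T\ell^{-2}$, which implies (ii). It also gives the
pointwise bound in (iii).

The integral of the first term in (iii) is
$B=\int_{V(S)}f(E)^{5/2}\abs{E-\delta}^{-5/2}\,dE$. Write
$f=(f-f(\delta))+f(\delta)$ and apply Hardy's inequality in $L^{5/2}$ on each
side of $\delta$. This gives $B\le C(\omega(V(m))^{5/2}+T^{-3/2})$. The integral
of the second term is
\[
\frac52\int_{V(S)}\frac{f^{3/2}\abs{f'}}{\abs{E-\delta}^{3/2}}\,dE
\le\frac52\,\omega(V(m))B^{3/5}.\qedhere
\]
\end{proof}

Since $\ell\to\infty$, part (ii) shows that $V'(t)/V'(n)\to1$ for
$t\in[n-1,n]$. So if $v_n$ is regular, then $v_n>0$ for large $n$ and
\begin{equation}\label{rsmall}
r:=q-(V-\delta)=O(\abs{V'}).
\end{equation}
Define $t_1<t_2$ by $V(t_1)=\delta+T\ell^{-2}$ and $V(t_2)=\delta-T\ell^{-2}$,
with $t_1=\infty$ if $\delta=0$. Form $F$ and $z$ as in \eqref{Fz} with
$k=(V-\delta)^{1/2}$, and put $\Phi=Fe^{-2G}$.

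\begin{lemma}\label{L4.3}
Let $v_n$ be regular and $U(m),P(m)>0$. Then on $[m,t_1]$ we have $U,P>0$ and
\[
\Bigl|\log\frac{\Phi(t)}{\Phi(m)}\Bigr|\le C\veps,\qquad
\abs{z(t)}\le\exp\Bigl(-\int_m^tk\Bigr)+C\veps.
\]
\end{lemma}

\begin{proof}
By \eqref{rsmall} and Lemma~\ref{L4.2}(iii), $\abs r\le Ck^3\le k^2/2$ for large
$m$. So $q>0$, and $U,P$ stay positive. Also
\[
\int_m^{t_1}\abs{\sqrt q-k}\le\int_m^{t_1}\frac{\abs r}{k}
\le CV(m)^{1/2}\le C\veps.
\]
The jumps of $z$ and $\log F$ at $n$ are $O(e_n)$.

Use the variable $u=\int_m^tk$, and put $\phi=\abs{k'}/k^2$. By
Lemma~\ref{L4.2}(iii), $\|\phi\|_{L^2(du)}\le C\veps$. Since $2\alpha\ge1$,
\eqref{zeq} gives
\[
\abs{z(u)}\le e^{-u}+\int_0^ue^{-(u-s)}\bigl(\phi(s)\,ds+d\nu(s)\bigr),
\]
where $\nu$ is a positive measure of mass at most $C\veps$ that accounts for $r$
and the jumps. Cauchy--Schwarz gives the bound on $z$, and Young's inequality
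gives $\|z\|_{L^2(du)}\le C$. Therefore
$\int\abs{zk'/k}\,dt=\int\abs z\phi\,du\le C\veps$. Now integrate \eqref{Feq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4.1}]
(a) First let $\delta=0$. Lemma~\ref{L4.3} applies for every large $m$, and
$\int^\infty k=\infty$. Hence $\log\Phi(t)$ converges and $z(t)\to0$. Since
$4UP=F(1-z^2)$, \eqref{UP} shows that $K$ exists and $\Phi(t)\to2K$.

Now fix large $m$ and $T$ and let $\delta\downarrow0$. By continuity of
$\Phi(m)$ in $\delta$ and Lemma~\ref{L4.3},
\begin{equation}\label{step1}
F(t_1)=2K\exp\bigl(2G(t_1)+O(\veps)\bigr).
\end{equation}
On $[t_2,\infty)$, take $\kappa=(\delta-V)^{1/2}$. By Lemma~\ref{L4.2}(iii) and
\eqref{rsmall}, we have $q<0$ there, $\kappa'/\kappa^2$ has variation
$O(\veps^2)$, and $\int\abs r/\kappa=O(\sqrt\delta)$. So Lemma~\ref{L3.2} gives
\begin{equation}\label{step2}
\pi w\,I_{\kappa(t_2)}(t_2)=e^{O(\veps)}.
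\end{equation}

On $[t_1,t_2]$, put $\tau=(t-t_0)/\ell$, $\hat U=\ell^{-1/2}U$, and
$\hat P=\ell^{1/2}P$. By Lemma~\ref{L4.2}(ii) and \eqref{rsmall}, the endpoints
tend to $\tau=\mp T$, while $\ell^2q\to-\tau$ and $\alpha\to1$ uniformly. The sum
of the jumps tends to $0$. Thus
\begin{equation}\label{step3}
g-G(t_1)\to Z:=\tfrac23T^{3/2},
\end{equation}
and the transfer matrix of $(\hat U,\hat P)$ converges to that of
$\hat U_{\tau\tau}=-\tau\hat U$ on $[-T,T]$. In these variables,
\[
F(t_1)=(T^{1/4}\hat U+T^{-1/4}\hat P)^2,\qquad
I_{\kappa(t_2)}(t_2)=T^{1/2}\hat U^2+T^{-1/2}\hat P^2,
\]
evaluated at the left and right endpoints, respectively.

Consider a solution $A_1\Ai(-\tau)+A_2\Bi(-\tau)$ of the limiting equation with
$\hat U,\hat P\ge0$ and $F=1$ at $\tau=-T$. We use the standard facts
\cite[Chapter~11]{Olv} that $\Ai\Bi'-\Ai'\Bi=1/\pi$ and, as $T\to\infty$,
\begin{gather*}
T^{1/4}\Bi(T)\sim T^{-1/4}\Bi'(T)\sim\pi^{-1/2}e^Z,\\
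T^{1/4}\Ai(T)\sim-T^{-1/4}\Ai'(T)\sim\tfrac12\pi^{-1/2}e^{-Z},\\
T^{1/2}y(-T)^2+T^{-1/2}y'(-T)^2\to1/\pi\qquad(y=\Ai,\ \Bi).
\end{gather*}
Taking Wronskians at $\tau=-T$ gives $A_1\sim\sqrt\pi\,e^Z$ and $A_2=O(e^{-Z})$,
uniformly in the initial data. So at $\tau=T$ we have
$T^{1/2}\hat U^2+T^{-1/2}\hat P^2\sim e^{2Z}$. Combining this with
\eqref{step1}--\eqref{step3},
\[
\limsup_{\delta\downarrow0}\,\abs{\log(2\pi Kwe^{2g})}\le C\veps+o(1),
\]
where the last term tends to $0$ as $T\to\infty$. Letting $m,T\to\infty$ proves
(a). For later use, we record a consequence of \eqref{step1}, \eqref{step3}, and
Lemma~\ref{L2.4}(b) with $m$ and $T$ fixed:
\begin{equation}\label{airy}
I_{1/\ell}(t)\asymp e^{2g}\qquad(t_1\le t\le t_2).
\end{equation}

(b) Let $\varphi_n=p_n(2)$. Choose a solution $\psi_n$, $n\ge0$, at $x=2$ with
$U_\psi P_\psi>0$ at large integers. It is unbounded, hence independent of
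$\varphi$, and we normalize it by
\[
a_n(\psi_n\varphi_{n-1}-\psi_{n-1}\varphi_n)
=P_\psi U_\varphi-U_\psi P_\varphi=1.
\]
The first paragraph of (a) applies to $\psi$. It gives a constant $K_\psi$ and
shows that $P_\psi\sim\sqrt V\,U_\psi$. Since $t^2V\to\infty$, the sequence
$\Psi_n=1+\max_{j\le n}\abs{\psi_j}\asymp\abs{U_\psi(n)}$ grows faster than any
power of $n$. Because $U_\varphi P_\varphi\le0$ for large $n$, the two terms
$P_\psi U_\varphi$ and $-U_\psi P_\varphi$ have the same sign. So both lie in
$[0,1]$, and
\begin{equation}\label{sub}
\Bigl|\frac{U_\varphi(n)}{U_\psi(n)}\Bigr|
+\Bigl|\frac{P_\varphi(n)}{P_\psi(n)}\Bigr|\le\frac{Cn}{\Psi_n^2},\qquad
\abs{\varphi_n}\le\frac{C(n+1)}{\Psi_n}.
\end{equation}
In particular, $\varphi\in\ell^2$ and $\mu(\{2\})=\|\varphi\|^{-2}>0$.

Variation of parameters gives
\begin{equation}\label{vop}
p_n(x)=\varphi_n-\delta\sum_{j<n}(\psi_n\varphi_j-\varphi_n\psi_j)\,p_j(x).
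\end{equation}
By \eqref{sub}, the kernel is at most $C(n+1)\Psi_n/\Psi_j$ in absolute value.
Take $m=\lfloor\delta^{-1/5}\rfloor$. Induction on $n$ gives
$\abs{p_n(x)-\varphi_n}\le C\delta m^2\Psi_n$ for $n\le m$. For $n=m-1$ and
$n=m$, \eqref{vop} says that $p_n(x)=A\varphi_n-\delta B\psi_n$, where
\begin{gather*}
B=\sum_{j<m}\varphi_jp_j(x)=\|\varphi\|^2+o(1),\\
\abs A=\Bigl|1+\delta\sum_{j<m}\psi_jp_j(x)\Bigr|
\le1+C\delta m\Psi_m+C\delta^2m^3\Psi_m^2.
\end{gather*}
Thus $\abs A\,m\Psi_m^{-2}=o(\delta)$. By \eqref{sub}, each component of $Y(m)$
is $-\delta\|\varphi\|^2(1+o(1))$ times the same component of $Y_\psi(m)$. Also
$\delta=o(V(m))$ and
$\sum_{j\le m}\abs{\gamma_j(0)-\gamma_j(\delta)}\le Cm\sqrt\delta\to0$. Hence
$\Phi(m)\sim2K_\psi\|\varphi\|^4\delta^2$. Applying Lemma~\ref{L4.3} to $-Y$ or
$Y$ with this $m$ gives \eqref{step1}, with $K$ replaced by
$K_\psi\|\varphi\|^4\delta^2$. The rest of the proof of (a) is unchanged, and
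\[
\delta^2we^{2g}\to\frac{\mu(\{2\})^2}{2\pi K_\psi}.
\]

(c) Now $-v_n=V(n)+O(\abs{V'(n)})$. Apply Lemma~\ref{L3.2} on $[m,\infty)$ with
$\kappa=(\delta+V)^{1/2}\ge V^{1/2}$. By Lemma~\ref{L4.2}(iii) at $\delta=0$,
the quantity $\log(\pi wI_{\kappa(m)}(m))$ tends to $0$ as $m\to\infty$,
uniformly in small $\delta>0$. For fixed $m$, $I_{\kappa(m)}(m)$ is continuous
and positive at $\delta=0$. So $\log w$ converges.
\end{proof}

\section{From the Weight to the Parameters}\label{s5}

It is asked in \cite{KLS} whether power asymptotics of $Q$, with side
conditions, force power decay of the parameters. Since \eqref{Lbound} involves
no increments, we can answer this when the side condition is monotonicity of
$v_n$. We do not treat side conditions imposed on $Q$ alone.

\begin{theorem}\label{T5.1}
Assume the hypotheses of Theorem~\ref{T2.1}, and let $0<\beta<2$ and $A>0$. Then
$v_n\sim An^{-\beta}$ if and only if
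\begin{equation}\label{Qpow}
Q(\delta)\sim A^{1/\beta}\,
\frac{\Gamma(\frac32)\Gamma(\frac1\beta-\frac12)}{\Gamma(\frac1\beta)}\,
\delta^{\frac12-\frac1\beta}.
\end{equation}
\end{theorem}

\begin{remark}
If $a_n\le1$ and $b_n\le0$ for all $n$, then $\abs{a_n-1}+\abs{b_n}\le v_n$. So
\eqref{Qpow} then gives $\abs{a_n-1}+\abs{b_n}=O(n^{-\beta})$.
\end{remark}

\begin{proof}
Either condition implies $N(\delta)=O(\delta^{-1/\beta})$. For \eqref{Qpow},
this follows from
$c\sqrt\delta\,(N(3\delta)-m)\le g(2\delta)\le Q(\delta)+C$. By \eqref{main} and
\eqref{Lbound}, $Q-g=O(\log\delta)$. Let $\nu(s)=\#\{n:v_n\ge s\}$. Since
$\alpha_n\to1$ as $(n,\delta)\to(\infty,0)$,
\[
g(\delta)=(1+o(1))\sum_n(v_n-\delta)_+^{1/2}+O(1),\qquad
\sum_n(v_n-\delta)_+^{1/2}
=\frac12\int_\delta^\infty\frac{\nu(t)\,dt}{\sqrt{t-\delta}}.
\]
Put $\nu_\delta(t)=\delta^{1/\beta}\nu(\delta t)\le Ct^{-1/\beta}$ and
$\nu_0(t)=(A/t)^{1/\beta}$. Evaluating a Beta integral, we see that \eqref{Qpow}
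is equivalent to
\begin{equation}\label{abel}
\int_s^\infty\frac{\nu_\delta(t)-\nu_0(t)}{\sqrt{t-s}}\,dt\to0
\qquad\text{for every }s>0.
\end{equation}
On the other hand, $v_n\sim An^{-\beta}$ is equivalent to $\nu_\delta\to\nu_0$
pointwise, and this implies \eqref{abel} by dominated convergence.

Conversely, assume \eqref{abel}. By Helly's theorem, any sequence
$\delta\downarrow0$ has a subsequence along which $\nu_\delta$ converges
pointwise to a monotone function $\nu_0+h$. Then $h(t)=O(t^{-1/\beta})$ and
$\int_s^\infty h(t)(t-s)^{-1/2}\,dt=0$ for all $s$. For $0<a<b$, multiply by
\[
(s-a)^{-1/2}\mathbf 1_{s>a}-(s-b)^{-1/2}\mathbf 1_{s>b}
\]
and integrate in $s$. This factor is $O(s^{-3/2})$ at infinity, so Fubini's
theorem applies and gives $\pi\int_a^bh=0$. Thus $h=0$ a.e., and everywhere by
monotonicity.
\end{proof}

\section{Examples}\label{s6}

We first show that both sides of \eqref{main} are optimal, already in the class
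considered in \cite{KLS}, and for essentially all power scales of $L_-$ and
$L_+$ above $\delta^{-1/2}$.

\begin{proposition}\label{P6.1}
Let $\lambda>\frac12$, let $\Lambda(\delta)\ge2\delta^{-1/2}$ be integer valued,
and let $\chi(\delta)\to\infty$ as $\delta\downarrow0$. There are parameters
with $a_n\equiv1$, $b_n\le b_{n+1}<0$, $b_n\to0$, and points
$\delta_j\downarrow0$ at which $L_+=\Lambda(\delta_j)$,
$L_-=\delta_j^{-\lambda+o(1)}$, and
\[
we^{2g}\le\frac{\chi}{\delta^{1/2}L^2}\quad(j\text{ odd}),\qquad
we^{2g}\ge\frac{\delta^{1/2}L_-L_+^2}{\chi L^2}\quad(j\text{ even}).
\]
\end{proposition}

\begin{proof}
Choose $v_1=-b_1>0$ small. For every positive nonincreasing continuation,
Proposition~\ref{P2.3} then holds with $m_0=1$ and $e_n=C(v_n-v_{n+1})$, where
$C$ is absolute. In particular, $Y$ has no jumps inside a block on which $v_n$
is constant.

We build the sequence in stages. Given $v_1,\dots,v_M$, we choose a small
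$\delta$, extend the sequence up to an index $M'$, and require $v_n\le\delta/2$
for $n>M'$. Whatever is done later, Lemma~\ref{L2.4}(c) gives
\begin{equation}\label{freeze}
w(2-\delta)^{-1}\asymp I_{\sqrt\delta}(M')
\end{equation}
with absolute constants. The constants below depend on the earlier stages but
not on $\delta$, so $\chi(\delta)$ absorbs them if $\delta$ is small enough.

At an odd stage, let $\Lambda_-=\lceil\delta^{-\lambda}\rceil$,
$N=M+\Lambda_-$, $M'=N+\Lambda$, and
\[
v_n=\delta+\Lambda_-^{-2}\quad(M<n\le N),\qquad
v_n=\delta-\Lambda^{-2}\quad(N<n\le M').
\]
Then $L_-=\Lambda_-$, $L_+=\Lambda$, and $g=O(1)$. Also $P(N)\ge c$ and
$U(N)\ge c\Lambda_-$. On the second block, $(U,\Lambda P)$ rotates through the
angle $\alpha=1+o(1)<\pi/2$. So $U(M')\ge c(U(N)+\Lambda P(N))\ge cL$, and
\eqref{freeze} gives $we^{2g}\le C\delta^{-1/2}L^{-2}$.

At an even stage, first continue the sequence by $v_n=An^{-\beta}$, where
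$\beta=1/(3\lambda-1)<2$ and $A$ is small enough to meet the earlier
requirements. This sequence is regular. Let $N$ be its turning point at
$\delta$. By Lemma~\ref{L4.2}(ii), $L_-\asymp\ell\asymp\delta^{-\lambda}$. By
\eqref{airy}, $U(N)P(N)\le Ce^{2g}$. So Lemma~\ref{L2.5} gives
\[
R=P(N)^2+\Lambda^{-2}U(N)^2\le
Ce^{2g}\,\frac{(L_-+\Lambda)^2}{L_-\Lambda^2}.
\]
Now replace the terms beyond $N$ by $\delta-\Lambda^{-2}$, so that
$L_+=\Lambda$. On this block $U$ is a sinusoid, and
$P^2+\Lambda^{-2}U^2\asymp R$. Let $M'$ be the first integer after a zero of $U$
in $(N+\Lambda,\infty)$. Then $U(M')^2+P(M')^2\le CR$, and \eqref{freeze} gives
$w\ge c\sqrt\delta/R$, as required.
\end{proof}

\begin{remark}
Take $\Lambda=\lceil e^{1/\delta}\rceil$. At an odd stage, $g$ is bounded
independently of $\delta$, while $Q\ge c/\delta$. So $Q/g$ can be unbounded.
\end{remark}

\begin{example}\label{E6.2}
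Let $a_n\equiv1$ and $b_n=-An^{-\beta}$ with $A,\beta>0$. If $\beta\ge2$, then
$D(s)\asymp s^{1+1/\beta}$ and $L_+\asymp\delta^{-1/2}$. So Theorem~\ref{T3.1}
gives $Q-g\asymp\log(1/\delta)$, and $we^{2g}\to0$.

If $\beta<2$, the integrand in \eqref{reg} is a multiple of $t^{\beta/2-2}$, and
Theorem~\ref{T4.1} applies at both edges. At $-2$, the weight has a finite
positive limit. At $2$, write $\cosh^{-1}(1+z/2)=\sum_jc_jz^{j+1/2}$. Put
$c_*=c_{1/\beta-1/2}$ if $\frac1\beta-\frac12$ is an integer, and $c_*=0$
otherwise. Then, for some constant $B$,
\begin{multline}\label{expan}
Q=\frac{A^{1/\beta}}{\Gamma(\frac1\beta)}\sum_{0\le j<\frac1\beta-\frac12}
c_j\,\Gamma(j+\tfrac32)\,\Gamma(\tfrac1\beta-\tfrac12-j)\,
\delta^{j+\frac12-\frac1\beta}\\
+\frac{c_*A^{1/\beta}}{\beta}\log\frac1\delta+B+o(1).
\end{multline}
The sum on the first line was found in \cite{KLS}, with error $O(\log\delta)$.

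To prove \eqref{expan}, it suffices to expand $g$, since $Q-g$ converges. In the
expansion of $\gamma_n$, keep the powers $s=j+\frac12\le1/\beta$. The sum over
$n$ of the remainders converges as $\delta\downarrow0$, by dominated
convergence. For each power kept,
\[
\sum_{n\ge1}(An^{-\beta}-\delta)_+^s-\int_1^\infty(At^{-\beta}-\delta)_+^s\,dt
\]
converges too, since by monotonicity its tail from $m$ is at most
$(Am^{-\beta})^s$. If $s\beta<1$, the integral differs by a convergent term from
the integral over $(0,\infty)$, which is
\[
A^{1/\beta}\,\frac{\Gamma(s+1)\Gamma(\frac1\beta-s)}{\Gamma(\frac1\beta)}\,
\delta^{s-\frac1\beta}.
\]
If $s\beta=1$, it is $\beta^{-1}A^{1/\beta}\log(1/\delta)$ plus a convergent
term.
\end{example}

\begin{example}\label{E6.3}
The sequence $v_n$ is regular whenever
\[
v_n=\sum_{j=1}^JA_jn^{-\beta_j}+O(n^{-1-\beta_1}),\qquad
A_1>0,\quad 0<\beta_1<2,\quad \beta_1<\dots<\beta_J.
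\]
This includes the class in \cite[Theorem~3(b)]{Luk}, now with or without a mass
point at $2$. It also includes $a_n=1+n^{-\beta}$, $b_n=-3n^{-\beta}$ with
$0<\beta<2$, where $a_n$ decreases.

For the logarithmic example $a_n=1-(1+\log(n+1))^{-s}$, $b_n\equiv0$, $s>0$, of
\cite{KLS}, the integrand in \eqref{reg} is $O(t^{-2}(\log t)^{(s+1)/2})$. The
bound on $Q-g$ in \cite{KLS} is then of order $\delta^{-1/s}$, whereas
Theorem~\ref{T4.1} shows that $Q-g$ converges.
\end{example}

\end{document}
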